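\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Proposition}{\sc Proposition}[section]
\newtheorem{Lemma}{\sc Lemma}[section]
\newtheorem{Corollary}{\sc Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\half}{\tfrac12}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title[Homogeneous operators beyond the Cowen--Douglas class]{A classification of homogeneous operators\\ beyond the Cowen--Douglas class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We list all irreducible homogeneous operators whose associated representation does not contain the full Lebesgue integral of the principal series with its central character. This covers every case in which some block is finite dimensional, and every case in which the representation is a direct sum of irreducibles. The unilateral operators are parametrized by Kreiss bounded block shifts. The bilateral ones have blocks of dimension at most two. The hypothesis cannot be dropped for any central character.
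\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $T$ be a bounded operator on a separable complex Hilbert space $\cH$, with spectrum in the closure of the unit disc $\mathbb D$. It is \emph{homogeneous} when the operators $g(T)$, with $g$ in the M\"obius group of $\mathbb D$, all lie in one unitary equivalence class. If $T$ is also irreducible, a theorem of Bagchi and Misra \cite[Theorem 2.2]{BM} provides a unitary representation $U$ of the universal cover $\tilde G$ of that group such that
\begin{equation}\label{cov}
U_g^*\,T\,U_g=g(T),\qquad g\in\tilde G .
\end{equation}
This \emph{associated representation} is unique, since $\tilde G$ has no non-trivial characters, and it is scalar on the centre of $\tilde G$. The eigenspaces of the rotations are the \emph{blocks} of $T$, and $T$ moves each block into the next.

The case of one dimensional blocks was settled in \cite{BM}. Following work of Wilkins \cite{W} in rank two, Kor\'anyi and Misra \cite{KM09,KM11} classified the homogeneous operators in the Cowen--Douglas classes ${\rm B}_n(\mathbb D)$, $n<\infty$, of \cite{CD}. For these, $U$ is a finite sum of discrete series representations. Versions in several variables, also of finite rank, are in \cite{KM19,DH}. Bilateral examples with two dimensional blocks were found by Kor\'anyi \cite{K}, and Hazra \cite{H} completed their list. For contractions, Bagchi, Hazra and Misra \cite{BHM} reduced the problem to a question about characteristic functions, and they record the general classification as unsolved. We know of no earlier classification for bilateral blocks of dimension greater than two, or for infinite sums of discrete series representations.

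Here we make no assumption about eigenvectors, multiplicities or the norm of $T$. The central characters of $\tilde G$ are indexed by $\eta\in\mathbb R/\mathbb Z$. Let $R_\eta$ be the direct integral of the principal series with central character $\eta$, taken with Lebesgue measure and multiplicity one. We classify all irreducible homogeneous operators for which $U$ does not contain $R_\eta$ (Theorem \ref{main}). The main points are these.
\begin{enumerate}
\item[(a)] The unilateral operators are given, up to adjoints, by one explicit formula in a number $\eta>0$ and a block shift $Y$. The formula defines a bounded operator if and only if $Y$ satisfies the Kreiss resolvent condition. The operators of \cite{KM09} are those for which $Y$ is a finite matrix.
\item[(b)] The bilateral operators have blocks of dimension one or two. In particular, there is no irreducible homogeneous bilateral $n$-shift with $3\le n<\infty$.
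\item[(c)] For every $\eta$, the representation $R_\eta$ itself is associated with an irreducible homogeneous operator. So the list is not complete without the hypothesis.
\end{enumerate}
We do not classify the operators for which $U$ contains $R_\eta$. All of those are bilateral, and all of their blocks are infinite dimensional.

In place of a vector bundle we use the graph of $T$, which is an invariant subspace of the non-unitary representation $U\otimes\mathbb C^2$. Linearizing a fractional linear equation by means of a graph is classical, and so is the study of the Casimir operator on such a tensor product (cf.\ \cite{Kos}). In our situation the spectrum of this operator lies on a parabola and the real axis. If the spectral measure misses a subset of the parabola of positive length, the Luzin--Privalov theorem forces the graph to split.

\section{Homogeneous pairs}

Throughout, $U$ is a unitary representation of $\tilde G$ which is scalar on the centre. We call $(T,U)$ a \emph{pair} if $T$ is bounded, has spectrum in $\overline{\mathbb D}$ and satisfies \eqref{cov}. The pair is \emph{irreducible} if no non-trivial closed subspace reduces both $T$ and $U$. By uniqueness of the associated representation, two irreducible homogeneous operators are unitarily equivalent exactly when their pairs are.

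\subsection{\sc The representations}
We regard $\tilde G$ as the universal cover of ${\rm SU}(1,1)$. On smooth vectors put
$$
L=-dU\begin{pmatrix}\half&0\\0&-\half\end{pmatrix},\qquad
E=dU\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
F=-dU\begin{pmatrix}0&1\\0&0\end{pmatrix}.
$$
Then $E$ and $F$ are formal adjoints, and $[L,E]=E$, $[L,F]=-F$, $[F,E]=2L$. The space $\cH$ is the orthogonal sum of the weight spaces $\cH_\mu=\ker(L-\mu)$, where $\mu$ runs through one coset $\eta+\mathbb Z$. We write
$$
\Lambda=\eta+\half+\mathbb Z,\qquad \gamma=\min_{m\in\Lambda}m^2\le\tfrac14 .
$$
The Casimir operator $C=(L-\half)^2-EF=(L+\half)^2-FE$ is essentially self-adjoint, and its spectral measure $P$ commutes with $U$. For $m\in\Lambda$,
\begin{equation}\label{EF}
FE=m^2-C\ \text{ on }\cH_{m-1/2},\qquad EF=m^2-C\ \text{ on }\cH_{m+1/2}.
\end{equation}
A weight vector is smooth if and only if it is in the domain of every power of $C$. Let $\cD$ be the linear span of the weight vectors lying in $P(\Delta)\cH$ for some bounded $\Delta$. By \eqref{EF}, $\cD$ consists of analytic vectors (see \cite{N} for these facts).

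The description of the unitary dual of $\tilde G$ in \cite{P} gives $U=U^c\oplus U^+\oplus U^-\oplus U^0$, with the following summands.

The \emph{continuous series part} $U^c$ acts on $P((-\infty,\gamma))\cH$. Its weight spaces can be identified with a single Hilbert space $\mathcal M$ in such a way that $C$ is the same operator on each of them, and that $E$ and $F$ act between $\cH_{m-1/2}$ and $\cH_{m+1/2}$ as $(m^2-C)^{1/2}$. Every self-adjoint operator on $\mathcal M$ with spectral measure carried by $(-\infty,\gamma)$ occurs. The representation $R_\eta$ is the one for which $C$ is multiplication by $-s^2$ on $L^2((0,\infty),ds)$. By spectral multiplicity theory, $U$ fails to contain $R_\eta$ if and only if
\begin{equation}\label{gap}
P(\{-s^2:s\in B\})=0\ \text{ for some Borel set $B\subseteq(0,\infty)$ of positive length.}
\end{equation}

The part $U^+$ is a direct sum of holomorphic discrete series representations $D^+_\lambda$, with $\lambda>0$ and $\lambda\in\eta+\mathbb Z$. Here $D_\lambda^+$ acts on the space $\mathbb A^{(\lambda)}$ with reproducing kernel $(1-z\bar w)^{-2\lambda}$. The normalized monomials satisfy $Le_k=(\lambda+k)e_k$ and $Ee_k=\sqrt{(k+1)(k+2\lambda)}\,e_{k+1}$.

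Composing a representation $U$ with complex conjugation of ${\rm SU}(1,1)$ gives a representation $U^\#$, in which $(L,E,F)$ is replaced by $(-L,-F,-E)$. If $(T,U)$ is a pair, so is $(T^*,U^\#)$. The part $U^-$ is a direct sum of representations $(D_\lambda^+)^\#$, and $U^0$ is trivial. On $U^+$, $U^-$ and $U^0$ the operator $C$ is diagonal, with eigenvalues among the numbers $m^2$, $m\in\Lambda$.

\subsection{\sc The infinitesimal relations}
We shall work with the differentiated form of \eqref{cov}; compare \cite{PV} for scalar shifts.

\begin{Lemma}\label{inf}
If $(T,U)$ is a pair, then $T$ preserves the smooth vectors, and on them
\begin{equation}\label{rel}
[F,T]=I,\qquad [L,T]=T,\qquad [E,T]=T^2 .
\end{equation}
Conversely, if $T$ is bounded, preserves $\cD$ and satisfies \eqref{rel} on $\cD$, then $(T,U)$ is a pair.
\end{Lemma}

\begin{proof}
The map $g\mapsto g(T)$ is smooth in norm, and $U_gTv=g^{-1}(T)U_gv$. So $T$ preserves the smooth vectors. Differentiating \eqref{cov} in the direction $X=\left(\begin{smallmatrix}p&q\\ r&-p\end{smallmatrix}\right)$ gives $[T,dU(X)]=q+2pT-rT^2$, which is \eqref{rel}.

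Conversely, this identity says that $\{(Tv,v):v\in\cD\}$ is invariant under $dU(X)\otimes I+I\otimes X$. The closure of a space of analytic vectors which is invariant under the Lie algebra is invariant under the group \cite{HC}. So if $g\in\tilde G$ lies over $\left(\begin{smallmatrix}a&b\\ c&d\end{smallmatrix}\right)$, the map
$$
(Tv,v)\mapsto\big(U_g(aT+b)v,\ U_g(cT+d)v\big)
$$
is a bijection of the graph of $T$. Hence $cT+d$ is invertible and \eqref{cov} holds. Every point outside $\overline{\mathbb D}$ is of the form $-d/c$, so the spectrum of $T$ lies in $\overline{\mathbb D}$.
\end{proof}

A fixed vector $v$ of $U$ satisfies $\|v\|^2=\inner{[F,T]v}{v}=0$. Thus $U^0$ is absent from every pair. Next, on smooth vectors of $\cH_{m-1/2}$, the relations \eqref{EF} and \eqref{rel} give $[C,T]=(2m+1)T-FT^2-E$. Since $FT^2=T+TFT$, we get
\begin{equation}\label{CT}
[C,T]=2mT-TFT-E\qquad\text{on }\cH_{m-1/2}.
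\end{equation}

\section{Construction of the unilateral operators}

Let $\eta>0$, and let $V_0\ne0,V_1,V_2,\dots$ be separable Hilbert spaces. Every $U$ with $U=U^+$ is the natural representation on a space
$$
\cH=\bigoplus_{j\ge0}\mathbb A^{(\eta+j)}\otimes V_j .
$$
We identify $\cH(n):=\cH_{\eta+n}=\bigoplus_{j\le n}e_{n-j}\otimes V_j$ with $V_0\oplus\dots\oplus V_n$. Here $\cD$ is the algebraic sum of the $\cH(n)$. Put
$$
\nu_j=\eta+j-\half,\qquad w_n(j)=\big((n-j)!\,\Gamma(n+j+2\eta)\big)^{-1/2}\quad(0\le j\le n).
$$

Given bounded operators $Y_j:V_{j-1}\to V_j$, $j\ge1$, let $Y$ be the block matrix with $Y_j$ in place $(j,j-1)$ and zeros elsewhere. We define $M^{(\eta,Y)}$ on $\cD$ by letting it act from $\cH(n)$ to $\cH(n+1)$ as the matrix
\begin{equation}\label{M}
(M_n)_{\ell j}=\begin{cases}
0&\text{if }\ell<j,\\[2pt]
\sqrt{\dfrac{n+1-j}{n+j+2\eta}}\;I&\text{if }\ell=j,\\[10pt]
-2\nu_\ell\,\dfrac{w_{n+1}(\ell)}{w_n(j)}\;Y_\ell\cdots Y_{j+1}&\text{if }\ell>j,
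\end{cases}
\end{equation}
where $0\le j\le n$ and $0\le\ell\le n+1$.

\begin{Proposition}\label{formal}
The maps $M^{(\eta,Y)}$ are exactly the solutions of \eqref{rel} on $\cD$ which are bounded on each $\cH(n)$. The solution determines $Y$.
\end{Proposition}

\begin{proof}
Lower triangular block matrices act on $\prod_jV_j$, and their products involve only finite sums. Let $N={\rm diag}(\nu_j)$, and define a surjection $\Phi_n:\prod_jV_j\to\cH(n)$ by $\Phi_n\xi=(w_n(j)\xi_j)_{j\le n}$. Write $m=\eta+n+\half$. Since $m^2-\nu_j^2=(n+1-j)(n+j+2\eta)$, we have
$$
F\Phi_{n+1}=\Phi_n,\qquad E\Phi_n=\Phi_{n+1}(m^2-N^2).
$$

Suppose $T$ satisfies the first two relations in \eqref{rel}. Then $L-\half-TF$ preserves each $\cH(n)$, commutes with $F$, and equals $\nu_n$ on $\cH(n)\cap\ker F=V_n$. In the coordinates given by the $\Phi_n$, the map $F$ just drops the last entry. So there is a single lower triangular matrix $A$, with diagonal $N$, such that $(L-\half-TF)\Phi_n=\Phi_nA$ for all $n$. Consequently
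\begin{equation}\label{TA}
T\Phi_n=TF\Phi_{n+1}=\Phi_{n+1}(m-A).
\end{equation}
Conversely, let $A$ be any lower triangular matrix with diagonal $N$. Then \eqref{TA} defines a map $T$, because $m=\nu_{n+1}$, and this $T$ satisfies the first two relations.

For the third relation we compute
\begin{align*}
([E,T]-T^2)\Phi_n&=\Phi_{n+2}\big\{((m+1)^2-N^2)(m-A)\\
&\qquad\qquad-(m+1-A)(m^2-N^2+m-A)\big\}\\
&=\Phi_{n+2}\big(N^2A-AN^2+N^2-A^2\big).
\end{align*}
So it holds if and only if
$$
(\ell-j-1)(\nu_\ell+\nu_j)A_{\ell j}=\sum_{j<k<\ell}A_{\ell k}A_{kj}\qquad(\ell>j).
$$
Here $\nu_\ell>0$ and $\nu_\ell+\nu_j>0$. Hence the entries $A_{\ell,\ell-1}=:2\nu_\ell Y_\ell$ are arbitrary, and they determine the others. Since $\sum_{j<k<\ell}2\nu_k=(\ell-j-1)(\nu_\ell+\nu_j)$, the solution is $A_{\ell j}=2\nu_\ell Y_\ell\cdots Y_{j+1}$, that is,
$$
A=N(I+Y)(I-Y)^{-1}.
$$
With this $A$, formula \eqref{TA} is \eqref{M}.
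\end{proof}

\subsection{\sc Boundedness}
Recall that $Y$ is \emph{Kreiss bounded} if it is a bounded operator on $\bigoplus V_j$ with spectrum in $\overline{\mathbb D}$ and
$$
\sup_{|z|<1}\,(1-|z|)\,\|(I-zY)^{-1}\|<\infty .
$$
Every power bounded operator has this property. Resolvent conditions of this kind were connected with the M\"obius group by Shields \cite{S}.

Put $W_{ij}=Y_{i+1}\cdots Y_{j+1}$ for $0\le j\le i$, and $W_{ij}=0$ for $j>i$. For a finite interval $J$ of non-negative integers, with $|J|$ elements, let $W_J=(W_{ij})_{i,j\in J}$. We shall compare both $Y$ and $M^{(\eta,Y)}$ with the condition
\begin{equation}\label{int}
\|W_J\|\le K|J|\quad\text{for some $K$ and all $J$.}
\end{equation}
Given $\rho_1,\dots,\rho_n\in[0,1]$, we write $\rho(i,j)=\rho(j,i)=\rho_{j+1}\cdots\rho_i$ for $j\le i$, the empty product being $1$.

\begin{Lemma}\label{avg}
Assume \eqref{int}, and let either $b_i=1$ for all $i$ or $b_i=i+1$ for all $i$. Then
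$$
\big\|\big(b_i\,\rho(i,j)\,W_{ij}\big)_{0\le i,j\le n}\big\|\le2K\max_i\sum_{k=0}^nb_k\,\rho(i,k).
$$
\end{Lemma}

\begin{proof}
Partition $\{0,\dots,n\}$ into intervals at random, cutting between $i-1$ and $i$ with probability $1-\rho_i$, independently for different $i$. Then $\rho(i,j)$ is the probability that $i$ and $j$ fall in the same interval. So our matrix $X$ is the expectation of ${\rm diag}(b_i)\bigoplus_JW_J$. With $b(J)=\sum_{k\in J}b_k$ we have $|J|\max_Jb_k\le2b(J)$. Therefore
$$
|\inner{X\xi}{\xi'}|\le K\,\mathbb E\sum_Jb(J)\big(\|\xi_J\|^2+\|\xi'_J\|^2\big).
$$
Finally, $\mathbb E\sum_Jb(J)\|\xi_J\|^2=\sum_i\|\xi_i\|^2\sum_kb_k\rho(i,k)$, and likewise for $\xi'$.
\end{proof}

\begin{Theorem}\label{uni}
The map $M^{(\eta,Y)}$ is bounded if and only if $Y$ is Kreiss bounded. The operators so obtained give all the pairs with $U=U^+$. Two of these pairs are equivalent if and only if they have the same $\eta$ and their matrices $Y$ are conjugate by a block diagonal unitary. The pair is irreducible if and only if no non-trivial block diagonal orthogonal projection commutes with $Y$.
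\end{Theorem}

\begin{proof}
\emph{Kreiss boundedness is equivalent to \eqref{int}.} The matrix $Y(I-zY)^{-1}$ has $z^{i-j}W_{ij}$ in place $(i+1,j)$. Assume \eqref{int}. Intervals with one element show that $Y$ is bounded. The argument of $z$ can be removed by diagonal unitaries, so Lemma \ref{avg} with $b_i=1$ and $\rho_i=|z|$ bounds this matrix by $4K/(1-|z|)$. Hence the formal inverse $I+zY(I-zY)^{-1}$ of $I-zY$ is a bounded operator and satisfies the Kreiss estimate.

Conversely, let $Y$ be Kreiss bounded and take $r=1-1/(2|J|)$. The matrix $(r^{i-j}W_{ij})_{i,j\in J}$ has norm $O(|J|)$. It is conjugate to $W_J$ by a diagonal matrix of condition number at most $r^{-|J|}\le2$. This gives \eqref{int}.

\emph{Boundedness of $M^{(\eta,Y)}$ is equivalent to \eqref{int}.} The diagonal entries in \eqref{M} are uniformly bounded. The entries below the diagonal are $(M_n)_{i+1,j}=-\beta_i\,\rho(i,j)\,W_{ij}$ for $0\le j\le i\le n$, where
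$$
\beta_i=\frac{2i+2\eta+1}{\sqrt{(n+i+2\eta)(n+i+2\eta+1)}},\qquad
\rho_i=\frac{w_n(i)}{w_n(i-1)}=\sqrt{\frac{n-i+1}{n+i+2\eta-1}} .
$$
Put $q=n+1$. The ratio of $\beta_i$ to $(i+1)/q$ lies between two positive constants depending only on $\eta$. So $M^{(\eta,Y)}$ is bounded if and only if the matrices
$$
X_n=q^{-1}\big((i+1)\,\rho(i,j)\,W_{ij}\big)_{0\le i,j\le n}
$$
are uniformly bounded. From
$$
1-\rho_i^2=\frac{2(i-1+\eta)}{n+i+2\eta-1},\qquad \rho_i^{-2}-1=\frac{2(i-1+\eta)}{q-i}
$$
we obtain a $\delta>0$, depending only on $\eta$, such that
\begin{equation}\label{rho}
\rho_i\le e^{-\delta i/q}\quad(1\le i\le n),\qquad
\rho_i\ge e^{-i/(\delta q)}\quad(1\le i\le q/2).
\end{equation}

Assume \eqref{int}, and let $t_k=k(k+1)/2$. Since $t_{k+1}-t_k=k+1\le q$ for $k\le n$,
$$
\sum_{k=0}^n(k+1)\rho(i,k)\le\sum_{k=0}^n(t_{k+1}-t_k)e^{-\delta|t_k-t_i|/q}
\le e^\delta\int_{\mathbb R}e^{-\delta|t|/q}\,dt=\frac{2e^\delta q}{\delta}.
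$$
By Lemma \ref{avg}, $\|X_n\|\le4Ke^\delta/\delta$ for all $n$.

Conversely, suppose the $X_n$ are uniformly bounded. Given $J=[u,v]$, choose $n$ so that $q=2|J|(v+1)$. By \eqref{rho}, the numbers $\rho(i,u)$, $i\in J$, lie in $[e^{-1/\delta},1]$. Compress $X_n$ to $J$ and conjugate by the diagonal matrix of these numbers. This gives
$$
\big\|\big((i+1)W_{ij}\big)_{i,j\in J}\big\|\le K'|J|(v+1),
$$
with $K'$ independent of $J$. So the rows of $W_J$ with $i+1>(v+1)/2$ form a matrix of norm at most $2K'|J|$. If there are other rows, then $|J|\ge(v+1)/2$. By triangularity these rows form $W_{[u,v']}$, with $v'+1\le(v+1)/2$. Repeating the estimate, we get
$$
\|W_J\|\le2K'(v+1)(1+\tfrac12+\tfrac14+\cdots)\le8K'|J| .
$$
This proves the first assertion.

The second follows from Proposition \ref{formal} and Lemma \ref{inf}. The representation determines $\eta$, its lowest weight. By Schur's lemma its intertwining operators have the form $\bigoplus I\otimes Q_j$. By \eqref{M}, such an operator intertwines $M^{(\eta,Y)}$ and $M^{(\eta,Y')}$ exactly when $Q_jY_j=Y'_jQ_{j-1}$ for all $j$. This gives the last two assertions.
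\end{proof}

We call $Y$ \emph{irreducible} when the last condition of the theorem holds.

\section{Construction of the bilateral operators}

In this section $0<\eta\le1$, so that $\gamma=(\eta-\half)^2$. We write $T_m$ for the restriction $T:\cH_{m-1/2}\to\cH_{m+1/2}$, $m\in\Lambda$.

Let $A$ be a bounded operator on a Hilbert space $\mathcal M$ whose square is self-adjoint, with spectrum in $(-\infty,\gamma)$. On the continuous series representation with $C=A^2$, define $T^{(\eta,A)}$ by
$$
T_m=(m-A)(m^2-A^2)^{-1/2}.
$$
These operators are uniformly bounded, and all the factors commute. On $\cH_{m-1/2}$ we find
$$
FT=m-A,\qquad TF=m-1-A,
$$
$$
ET=T^2(m+1+A),\qquad TE=T^2(m+A).
$$
So \eqref{rel} holds and we have a pair.

There is one more family when $\eta=\half$. Let $X$ be a positive injective bounded operator on $\mathcal M$. The representation $(D^+_{1/2}\oplus(D_{1/2}^+)^\#)\otimes I_{\mathcal M}$ has all its weight spaces equal to $\mathcal M$, with $E$ and $F$ acting as $|m|$, $m\in\mathbb Z$. Define $S_X$ by
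$$
T_0=X,\qquad T_m={\rm sgn}(m)\,I\quad(m\ne0).
$$
Again \eqref{rel} is checked at once. For scalar $X$ these are the shifts with constant characteristic function of \cite{BM97} and their non-contractive analogues in \cite{BM}.

\begin{Proposition}\label{cont}
A pair in which $U=U^c$ and $T$ commutes with $P$ is a countable orthogonal sum of pairs $T^{(\eta,A)}$.
\end{Proposition}

\begin{proof}
Splitting by $P$, we may assume that the spectrum of $C$ is a compact subset of $(-\infty,\gamma)$. The operator $L-\half-TF$ commutes with $C$ and with $F=(m^2-C)^{1/2}$. So it is the same bounded operator $A$ on every weight space. On $\cH_{m+1/2}$ this says $T_m(m^2-C)^{1/2}=m-A$. On $\cH_{m-1/2}$ we have $FT=m-A$, so \eqref{CT} becomes $T_m(m+A)=(m^2-C)^{1/2}$. The two identities give $A^2=C$.
\end{proof}

\begin{Proposition}\label{disc}
A pair in which $U^c$ is absent is the orthogonal sum of a pair from Theorem \ref{uni}, the adjoint of such a pair, and a pair $S_X$. Any of the three may be missing.
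\end{Proposition}

\begin{proof}
The weights of $U^+$ are at least $\eta$, and those of $U^-$ are at most $\eta-1$. Hence $T$ is triangular with respect to $U^-\oplus U^+$. Its diagonal entries give pairs $(T_\pm,U^\pm)$, and its only other entry is $X=T|\cH_{\eta-1}$. Now $E=0$ on $\cH_{\eta-1}$ and $F=0$ on $\cH_\eta$, so $C=(\eta-\half)^2$ on both spaces. Thus \eqref{CT} reads $(2\eta-1)X=0$. If $X=0$, we apply Theorem \ref{uni} to $T_+$ and $T_-^*$.

Suppose then that $\eta=\half$ and $X\ne0$, and write $T_+=M^{(1/2,Y)}$. For $v\in\cH_{-1/2}$ the third relation in \eqref{rel} gives $ETv=T^2v$. So $E=T$ on $V^+=\overline{{\rm ran}\,X}\subseteq V_0$. Comparing components in $V_1$, we get $Y_1V^+=0$. By \eqref{M}, the subspace $\mathbb A^{(1/2)}\otimes V^+$ reduces $(T_+,U^+)$, and $T_+$ is the unweighted shift there. The same argument applies to $(T^*,U^\#)$ and $V^-=\overline{{\rm ran}\,X^*}$.

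The sum of the two subspaces so obtained reduces $(T,U)$. If we identify $V^-$ with $V^+$ by the polar decomposition of $X$, the restricted pair is $S_{|X|}$. On the orthogonal complement we are back in the case $X=0$.
\end{proof}

\section{Separation of the continuous series}

The hypothesis \eqref{gap} enters only through the following result.

\begin{Theorem}\label{rigid}
Let $(T,U)$ be a pair such that $U$ does not contain $R_\eta$. Then $T$ commutes with $P(\Delta)$ for every Borel set $\Delta\subseteq(-\infty,\gamma)$.
\end{Theorem}

\begin{proof}
Fix $m\in\Lambda$, and put
$$
\cK=\cH_{m-1/2}\oplus\cH_{m+1/2},\qquad \cG=\{(v,Tv):v\in\cH_{m-1/2}\}.
$$
It suffices to show that $P(\Delta)\cG\subseteq\cG$.

\emph{Step 1: an operator preserving $\cG$.} On the smooth vectors of $\cK$ define
$$
Z(v,v')=(mv-Fv',\ Ev-mv'),\qquad \Omega=C+Z .
$$
The operator $Z$ commutes with $P$. By \eqref{EF} we have $C\le m^2$ on $\cK$, $Z^2=C$, and $Z(1+|C|)^{-1/2}$ is bounded. For smooth $v$, formula \eqref{CT} gives
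$$
\Omega(v,Tv)=(\Omega_0v,T\Omega_0v),\qquad \Omega_0=C+m-FT=C+m-1-TF .
$$
For large real $t$ the operator $G_t=(t-C+Z)\big((t-C)^2-C\big)^{-1}$ is bounded, and $G_t(t-\Omega)=I$ on smooth vectors.

On $\cH_{m-1/2}$ we have $\|Fv\|^2=\inner{((m-1)^2-C)v}{v}$. As $T$ is bounded, $\|(\Omega_0-C)(t-C)^{-1}\|\to0$ when $t\to+\infty$. So for large $t$ the operator $t-\Omega_0$ maps the smooth vectors onto a dense subspace of $\cH_{m-1/2}$. Thus $t-\Omega$ maps the smooth vectors of $\cG$ onto a dense subspace of $\cG$, and therefore $G_t\cG\subseteq\cG$.

\emph{Step 2: an annihilating measure.} Take a smooth $\xi\in\cG$ and any $\xi'\in\cK\ominus\cG$. Let $\Sigma$ be the set of $\nu\ne0$ such that $\nu^2$ is in the spectrum of $C|\cK$. It lies in $i\mathbb R\cup[-|m|,|m|]$. Define a complex measure $\sigma$ on $\Sigma$ by
$$
\int f\,d\sigma=\frac12\sum_\pm\int_{c\ne0}f(\pm\sqrt c)\,(c\pm\sqrt c)^2
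\Big(\inner{P(dc)\xi}{\xi'}\pm\frac{\inner{P(dc)Z\xi}{\xi'}}{\sqrt c}\Big).
$$
It is finite, because $\xi$ and $Z\xi$ are smooth and $(c\pm\sqrt c)^2/\sqrt c$ is bounded near $0$.

If $\Delta$ is compact and omits $0$, the operators $\half(I\pm ZC^{-1/2})$ are complementary idempotents on $P(\Delta)\cK$, and $Z=\pm\sqrt C$ on their ranges. Moreover $\Omega^2=C(Z+1)^2$ vanishes on $\ker C$. Since $\Omega^2\xi\in\cG$, Step 1 gives
\begin{equation}\label{ann}
\int\frac{d\sigma(\nu)}{t-\nu^2-\nu}=\inner{G_t\Omega^2\xi}{\xi'}=0\qquad\text{for all large $t$.}
\end{equation}

Let $\tau$ be the sum of the images of $\sigma$ under the two maps $\nu\mapsto\pm(\nu+\half)$. It is carried by the lines ${\rm Re}\,\zeta=\pm\half$ and a bounded real interval. Its Cauchy transform
$$
\hat\tau(\omega)=\int\frac{d\tau(\zeta)}{\omega-\zeta}=2\omega\int\frac{d\sigma(\nu)}{\omega^2-\frac14-\nu^2-\nu}
$$
is odd, and it vanishes for large real $\omega$ by \eqref{ann}. By analytic continuation it vanishes at all non-real $\omega$ with $|{\rm Re}\,\omega|>\half$.

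\emph{Step 3: $\tau=0$.} Let $\tau_1$ be the part of $\tau$ on the line ${\rm Re}\,\zeta=\half$. Let $s_0>0$. The Cauchy transform of $\tau-\tau_1$ is continuous near $\half+is_0$. Hence, as $\varepsilon\downarrow0$ and $s\to s_0$,
\begin{align*}
-\hat\tau(\half-\varepsilon+is)&=\hat\tau(\half+\varepsilon+is)-\hat\tau(\half-\varepsilon+is)\\
&=\int\frac{2\varepsilon}{\varepsilon^2+(s-s')^2}\,d\tau_1(\half+is')+o(1).
\end{align*}
By Fatou's theorem this Poisson integral converges non-tangentially, for almost every $s_0$, to $2\pi$ times the density of the absolutely continuous part of $\tau_1$. With $B$ as in \eqref{gap} we have $|\tau_1|(\half+iB)=0$. So the limit is $0$ for almost every $s_0\in B$.

The Luzin--Privalov theorem (see \cite[Chapter III]{Koo}) states that a holomorphic function in a disc with non-tangential limit $0$ on a boundary set of positive length vanishes identically. By conformal mapping it applies to the half-strip $|{\rm Re}\,\omega|<\half$, ${\rm Im}\,\omega>0$. So $\hat\tau$ vanishes there. Being odd, it vanishes almost everywhere in the plane. Therefore $\tau=\pi^{-1}\bar\partial\hat\tau=0$.

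\emph{Step 4: sets omitting $0$.} The equation $\tau=0$ says that $\sigma$ is the negative of its image under $\nu\mapsto-1-\nu$. We claim that $-1-\nu\notin\Sigma$ whenever $\nu\in\Sigma$ and $\nu^2<\gamma$. This is clear for imaginary $\nu$. For real $\nu$ we have $(1+\nu)^2>\frac14\ge\gamma$. So $-1-\nu\in\Sigma$ would force $1+\nu\in\pm\Lambda$, hence $\nu\in\pm\Lambda$ and $\nu^2\ge\gamma$. This proves the claim.

It follows that $\sigma$ vanishes on $\{\nu\in\Sigma:\nu^2<\gamma\}$. For a compact set $\Delta\subseteq(-\infty,\gamma)\setminus\{0\}$, take $f(\nu)=(\nu^2+\nu)^{-2}$ if $\nu^2\in\Delta$ and $f(\nu)=0$ otherwise. We get $\inner{P(\Delta)\xi}{\xi'}=\int f\,d\sigma=0$. The smooth vectors are dense in $\cG$, so $P(\Delta)\cG\subseteq\cG$. By regularity the same holds for all Borel subsets of $(-\infty,\gamma)\setminus\{0\}$.

\emph{Step 5: the point $0$.} This is needed only if $\gamma>0$, and then $\Lambda$ contains no integer. By Step 4, $Q=P(\{0\}\cup[\gamma,\infty))$ preserves $\cG$. On $Q\cK$ the spectrum of $C$ is finite and does not contain $1$. So on this space $Z$ is a bounded algebraic operator and $Z+1$ is invertible. The Riesz idempotents at $0$ of $\Omega=Z(Z+1)$ and of $C=Z^2$ therefore coincide. Hence $P(\{0\})$ is a polynomial in $\Omega$ on $Q\cK$, and it preserves $Q\cG$.
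\end{proof}

In particular the space of $U^c$ reduces $T$. Propositions \ref{cont} and \ref{disc} now give a structure theorem which does not require irreducibility.

\begin{Theorem}\label{structure}
Every pair in which $U$ does not contain $R_\eta$ is a countable orthogonal sum of pairs of four kinds: those of Theorem \ref{uni}, their adjoints, the pairs $T^{(\eta,A)}$, and the pairs $S_X$.
\end{Theorem}

\section{Irreducibility and the classification}

The operator of an irreducible pair may be reducible, and we must decide when this happens. Let $\mathcal N$ be the commutant of $\{T,T^*\}$. Since $T$ and $g(T)$ generate the same von Neumann algebra, $U$ normalizes $\mathcal N$. The pair is irreducible exactly when the scalars are the only elements of $\mathcal N$ commuting with $U$.

\subsection{\sc The bilateral operators}

\begin{Lemma}\label{compact}
If the pair $(T,U)$ is irreducible and $T^*T-I$ is compact and non-zero, then $T$ is irreducible.
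\end{Lemma}

\begin{proof}
The compact operators in $\mathcal N'$ form a non-zero ideal normalized by $U$. The closed span of their ranges reduces the pair, so it is $\cH$. Hence $\mathcal N$ is the commutant of a non-degenerate $C^*$-algebra of compact operators, and so is a product of matrix algebras. The connected group $\tilde G$ preserves each factor. It acts on the factor through a continuous homomorphism into a compact Lie group. This homomorphism is trivial, since the Lie algebra of $\tilde G$ is simple and non-compact. So $\mathcal N$ commutes with $U$, and $\mathcal N=\mathbb CI$.
\end{proof}

\begin{Proposition}\label{bil}
The operator $S_X$ is irreducible if and only if $\dim\mathcal M=1$ and $X\ne1$. The operator $T^{(\eta,A)}$ is irreducible if and only if either $\dim\mathcal M=1$ and $A$ is real and non-zero, or $A$ is unitarily equivalent to
\begin{equation}\label{two}
\begin{pmatrix}\nu&b\\0&-\nu\end{pmatrix},\qquad b>0,\quad \nu\in[0,\sqrt\gamma)\cup i(0,\infty).
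\end{equation}
Different parameters give inequivalent operators.
\end{Proposition}

\begin{proof}
The pair $S_X$ is irreducible exactly when $\dim\mathcal M=1$. Then Lemma \ref{compact} applies unless $X=1$, in which case the operator is unitary. The number $X$ is read off from $S_X^*S_X$.

An operator intertwining two continuous series representations acts in the same way on all weight spaces. So the pair $T^{(\eta,A)}$ determines $\eta$ and the unitary equivalence class of $A$, and it is irreducible exactly when $A$ is. Suppose this is so. Then the self-adjoint operator $A^2$ is a scalar $c$. It follows that $AA^*+A^*A$ commutes with $A$, so it is a scalar too. The $*$-algebra generated by $A$ is then spanned by $I,A,A^*,AA^*$, whence $\dim\mathcal M\le2$. In dimension two $A$ has trace zero, and it has a unique triangular form \eqref{two}. Finally,
$$
T_m^*T_m-I=\frac{A^*A+c-m(A+A^*)}{m^2-c}\longrightarrow0\qquad(|m|\to\infty).
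$$
So Lemma \ref{compact} applies unless $A^*=-A$. In that case $\dim\mathcal M=1$, $A\in i\mathbb R$, and $T$ is unitary.
\end{proof}

These are, in a uniform notation, the bilateral operators of \cite{BM,K,H}.

\subsection{\sc The unilateral operators}
If $(T_0,U_0)$ is a pair, so is $(T_0\otimes I,\,U_0\otimes D^+_\lambda)$ for every $\lambda>0$. We call $(\eta,Y)$ \emph{composite} if its pair is equivalent to one of this form. Since $D_{\lambda'}^+\otimes D_\lambda^+=\bigoplus_{j\ge0}D^+_{\lambda+\lambda'+j}$, this requires all the $V_j$ to be non-zero. So it never occurs in finite rank. The proof below is an elementary version of a splitting known for positive energy representations acting on von Neumann algebras (cf.\ \cite{Koe}).

\begin{Proposition}\label{prime}
For Kreiss bounded $Y$, the operator $M^{(\eta,Y)}$ is irreducible if and only if $Y$ is irreducible and $(\eta,Y)$ is not composite.
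\end{Proposition}

\begin{proof}
Both conditions are clearly necessary. Let $Y$ be irreducible and $T=M^{(\eta,Y)}$. We compute on $\cD$; all operators below are bounded on each weight space. Give $T$ degree $1$ and $T^*$ degree $-1$, and let $\mathcal A_k$ be the span of the words of degree $k$ in $T$ and $T^*$. By \eqref{rel} and its adjoint, $[F,\mathcal A_k]\subseteq\mathcal A_{k-1}$.

Let $\cL_0$ be the common kernel of the $\mathcal A_k$ with $k<0$. For $k\ge0$ let $\cL_k$ be the closed span of $\mathcal A_k\cL_0$. These spaces are mutually orthogonal, and they are invariant under the rotations and under $\mathcal N$. Their sum reduces $T$. It is all of $\cH$, because a vector of lowest weight in its orthogonal complement would belong to $\cL_0$.

The space $\cL_0\cap\cD$ is invariant under $F$. For $v$ in this space and $a\in\mathcal A_k$ we have $Fav=[F,a]v+aFv$. Thus $F=F_0+F'$, where $F_0$ lowers the index of $\cL_k$ by one, $F'$ preserves it, and
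\begin{equation}\label{F0}
F_0av=[F,a]v .
\end{equation}
Taking adjoints, we get $E=E_0+E'$. Sorting the terms of \eqref{rel} by their effect on the index shows that $[F_0,T]=I$ and $[E_0,T]=T^2$, and that $E'$ and $F'$ commute with $T$. So they also commute with $T^*$. By \eqref{F0} they commute with $F_0$, and hence with $E_0$.

Put $2L'=[F',E']$ and $2L_0=[F_0,E_0]$. Then $L=L_0+L'$. It follows that $(L_0,E_0,F_0)$ and $(L',E',F')$ are commuting triples with the same commutation relations as $(L,E,F)$, and that $[L_0,T]=T$.

On $\ker F'$ we have $L'=\half F'E'\ge0$. Let $\mathcal S$ be a spectral subspace of $L'$ in $\ker F'$. The closed span of the spaces $E'^k\mathcal S$, $k\ge0$, reduces the pair and is orthogonal to $\ker F'\ominus\mathcal S$. By irreducibility, $L'$ is a scalar $\lambda\ge0$ on $\ker F'$, and the spaces $E'^k\ker F'$ span $\cH$. They are mutually orthogonal, and $\|E'^kv\|^2=k!\,(2\lambda)_k\|v\|^2$ for $v\in\ker F'$.

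If $\lambda>0$, this identifies $\cH$ with $\overline{\ker F'}\otimes\mathbb A^{(\lambda)}$ and $T$ with $T_0\otimes I$. The triple $(L_0,E_0,F_0)$ acts on the first factor with weights bounded below. So it gives an orthogonal sum of lowest weight modules, and integrates to a representation $U_0$. By Lemma \ref{inf}, $(T_0,U_0)$ is a pair, and $(\eta,Y)$ is composite.

If $\lambda=0$, then $E'=F'=0$. The operator equal to $L-k$ on $\cL_k$ then commutes with $T,T^*,E,F$, so it is a scalar. Hence $\cL_k=\cH(k)$, and $\mathcal N$ commutes with the rotations. Being normalized by $U$, it commutes with all their conjugates, and these generate $\tilde G$. So $\mathcal N=\mathbb CI$.
\end{proof}

For example, let $V_j=\mathbb C$ for all $j$. A composite pair must then have $U_0=D^+_{\eta-\lambda}$, and it is determined by $\lambda\in(0,\eta)$. Apart from this one-parameter family, all sequences with $0<Y_j\le1$ give irreducible, mutually inequivalent homogeneous operators, with blocks of dimensions $1,2,3,\dots$.

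\subsection{\sc The excluded representations}
The next example is the adjoint of the dual, in the sense of Conway \cite{Con}, of a weighted Bergman shift.

\begin{Proposition}\label{sharp}
For every $\eta$ there is an irreducible homogeneous operator whose associated representation is $R_\eta$.
\end{Proposition}

\begin{proof}
Choose $\kappa\in\eta+\mathbb Z$ with $\half<\kappa\le\frac32$. Let $\tilde G$ act with multiplier $(g')^\kappa$ on the space $L^2_\kappa$ of the measure $(1-|z|^2)^{2\kappa-2}\,dx\,dy$ on $\mathbb D$. By the weighted Plancherel formula of Peetre, Peng and Zhang (see \cite{LP,Z}), this representation is the sum of $R_\eta$ and the $D^+_{\kappa-j}$ with $j$ an integer, $0\le j<\kappa-\half$. For our $\kappa$ only $j=0$ occurs. So $\cH=L^2_\kappa\ominus\mathbb A^{(\kappa)}$ carries $R_\eta$. The compression $T$ of the multiplication operator $M_z$ to this co-invariant subspace satisfies \eqref{cov}.

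The reducing subspaces of $M_z$ have the form $\chi_\Delta L^2_\kappa$, and none but $0$ lies in $\mathbb A^{(\kappa)}$. So $M_{\bar z}$ is the minimal normal extension of $T^*$. By uniqueness of that extension, a unitary commuting with $T$ extends to a unitary commuting with $M_{\bar z}$, that is, to multiplication by a unimodular function $\varphi$. This extension maps $\cH$ onto itself, and so preserves $\mathbb A^{(\kappa)}$. Hence $\varphi=\varphi\cdot1$ is holomorphic, and therefore constant. Thus $T$ is irreducible.
\end{proof}

Theorems \ref{uni} and \ref{structure}, together with Propositions \ref{bil}, \ref{prime} and \ref{sharp}, give our main result.

\begin{Theorem}\label{main}
Let $T$ be an irreducible homogeneous operator whose associated representation contains none of the $R_\eta$. Then $T$ is unitarily equivalent to an operator on the following list.
\begin{enumerate}
\item[(i)] $M^{(\eta,Y)}$ or its adjoint, where $\eta>0$, the block shift $Y$ is Kreiss bounded and irreducible, and $(\eta,Y)$ is not composite.
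\item[(ii)] The scalar bilateral shift $S_r$, where $r>0$ and $r\ne1$.
\item[(iii)] The scalar bilateral shift $T^{(\eta,\nu)}$, where $0<\eta\le1$, $\nu$ is real and $0<|\nu|<|\eta-\half|$.
\item[(iv)] The bilateral $2$-shift $T^{(\eta,A)}$, where $0<\eta\le1$ and $A$ is as in \eqref{two}.
\end{enumerate}
Every operator on the list is irreducible and homogeneous. The only unitary equivalences among them come from conjugating $Y$ by a block diagonal unitary. Each $R_\eta$ is associated with an irreducible homogeneous operator which is not on the list.
\end{Theorem}

\begin{Corollary}
An irreducible homogeneous operator is on the list if its associated representation is a direct sum of irreducible representations, or if $\dim\cH_\mu<\infty$ for a single $\mu\in\eta+\mathbb Z$. In particular, there is no irreducible homogeneous bilateral $n$-shift with $3\le n<\infty$.
\end{Corollary}

\begin{proof}
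The representation $R_\eta$ has no irreducible subrepresentation, and all its weight spaces are infinite dimensional. The decomposition of an irreducible operator as a block shift is unique \cite[Lemma 2.2]{BM}, so the blocks of an $n$-shift are the weight spaces.
\end{proof}

We end by locating the theorem of \cite{KM09} in the list. Let $T$ be irreducible and homogeneous, with $T^*\in{\rm B}_d(\mathbb D)$. Then $\ker T^*$ is finite dimensional and rotation invariant, and the spaces $\ker T^{*k}$ span $\cH$. So the weights are bounded below, and $T$ is some $M^{(\eta,Y)}$. The triangular form \eqref{M} shows that $\dim\ker T^*=\sum_j\dim V_j$. Thus $Y$ is a nilpotent $d\times d$ matrix. For such $Y$ the Kreiss condition always holds, and $(\eta,Y)$ is never composite. No inequality linking $\eta$ and $Y$ appears here, as it does in \cite{KM09}, because we normalize the inner product of $\cH$ and not that of a fibre.

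\end{document}
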